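# A short proof of the Pang–Stroock theorem on a peculiar two point boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang and Stroock characterized the nonnegative solutions of a diffusion equation on $[0,1]$ whose boundary conditions violate the minimum principle, and determined the growth of solutions. We give a short proof of their theorem and of the two results on which it rests: well-posedness, and unique solvability of a Riccati equation. The generator is a product of two first-order operators, and reversing the factors gives an ordinary Robin problem. The sign information we need comes from the fact that the first two Robin eigenfunctions have no zero and one zero, respectively. The proof uses no probability, heat kernel estimates or analysis of transcendental equations, and it allows a variable drift.

## 1. Statement and background

Let $\sigma\in\mathbb R$ and $\mu\in C^\infty[0,1]$. In [PS], $\mu$ is constant. Put $Lf=\frac12f''+\mu f'$ and consider

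$$
\dot u=Lu\ \text{ on }(0,\infty)\times(0,1),\qquad
\dot u(t,0)=-\sigma u'(t,0),\qquad \dot u(t,1)=\sigma u'(t,1). \tag{1}
$$

A *solution* is a function $u\in C^{1,2}((0,\infty)\times[0,1])$ that satisfies (1) and is bounded on $(0,1]\times[0,1]$. We write $u(t)=u(t,\cdot)$.

Let $F$ be the space of bounded functions on $[0,1]$ that are continuous on $(0,1)$. Convergence in $F$ means bounded pointwise convergence on $[0,1]$ that is uniform on compact subsets of $(0,1)$. We write $\|\cdot\|$ for the supremum norm, $\langle f,g\rangle=\int_0^1fg\,dx$, and $e_0,e_1$ for the standard basis of $\mathbb R^2$. Set

$$
\rho(x)=\exp\Big(2\int_0^x\mu\Big),\qquad \sigma_*=\frac{1+\rho(1)}{2\int_0^1\rho}.
$$

For constant drift, $\sigma_*=\mu\coth\mu$, read as $1$ when $\mu=0$.

**Theorem A (well-posedness).** *For each $f\in F$ there is a unique solution $u_f$ with $u_f(t)\to f$ in $F$ as $t\downarrow0$. The maps $Q_tf=u_f(t)$ form a semigroup of bounded, continuous operators on $F$. Any solution that converges locally uniformly on $(0,1)$ as $t\downarrow 0$ also converges at both endpoints.*

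For $J=(J_0,J_1)^{\mathsf T}\in C^2([0,1];\mathbb R^2)$, define the matrix $B(J)$ by

$$B(J)e_k=(-1)^k\big(\tfrac12J'(k)-2\sigma\mu(k)e_k\big),\qquad k=0,1.$$

**Theorem B (the Riccati equation).** *Let $\sigma>0$. Exactly one $J$ satisfies both*

$$
(\tfrac12J'-\mu J)'+B(J)J=0,\qquad J(0)=2\sigma e_0,\quad J(1)=2\sigma e_1, \tag{R}
$$

*and*

$$
\max_k\int_0^1|J_k|\le1,\quad\text{with strict inequality if }\sigma<\sigma_*. \tag{M}
$$

*Its components are nonnegative. The matrix $B(J)$ has eigenvalues $\lambda_1<\lambda_0\le0$, and $\lambda_0<0$ if and only if $\sigma>\sigma_*$. Corresponding eigenvectors $V_0,V_1$ can be chosen with $\ell^1$-norm one and with strict sign patterns $(+,+)$ and $(+,-)$, respectively.*

With this $J$, define $Df=f(0)e_0+f(1)e_1-\langle f,J\rangle$. Restriction to $(0,1)$ identifies $\ker D\subset F$ with $C_b(0,1)$.

**Theorem C (main theorem).** *Let $\sigma>0$ and $f\in F$, and write $Df=a_0V_0+a_1V_1$.*

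1. *$u_f\ge0$ if and only if $f\ge0$, $a_1=0$ and $a_0\ge0$.*
2. *The space $\ker D$ is $Q_t$-invariant, and on it $Q_t$ is a Markov semigroup, that is, positive and contractive. It is conservative, meaning that it fixes the element equal to $1$ on $(0,1)$, if and only if $\sigma\ge\sigma_*$.*
3. *There are functions $g_0,g_1$, independent of $f$, for which the following limits hold uniformly on $[0,1]$ as $t\to\infty$. First, $e^{\lambda_1t}u_f(t)\to a_1g_1$. Second, if $a_1=0$, then*
$$
a_0g_0=\begin{cases}\lim e^{\lambda_0t}u_f(t),&\sigma>\sigma_*,\\ \lim t^{-1}u_f(t),&\sigma=\sigma_*,\\ \lim u_f(t),&\sigma<\sigma_*.\end{cases}
$$
*The function $g_1$ takes both signs. The function $g_0$ is strictly positive, and is constant if $\sigma\le\sigma_*$.*

### Previous work

For constant $\mu$, these are Theorems 1.1–1.3 of Pang and Stroock [PS]. Theirs is the only proof of the full statement that I know. The half-line problem was treated by Stroock and Williams [SW]. For $\mu=0$, Williams and Andrews [WA] obtained some of the conclusions by means of an indefinite inner product; see also [A]. Bandle, von Below and Reichel [BBR] developed existence theory and eigenfunction expansions for dynamical boundary conditions of either sign.

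I use the indefinite form of [WA]. The passage to a Robin problem is a Darboux transformation, a known tool for eigenvalue-dependent boundary conditions [BBW]. On the half-line, Peskir [P] used the Robin problem for $u'$ to obtain a probabilistic formula for $u$. From [PS] I keep the idea behind Lemma 3, the subtraction of special solutions, and identity (11).

### What is new

The contribution is the proof, and with it the extension to variable drift. It replaces the four laborious parts of [PS] as follows.

| Step | In [PS] | Here |
|---|---|---|
| Well-posedness | Heat kernel bounds, a singular Volterra system, boundary regularity estimates | Apply a first-order operator to a solution of the Robin heat equation |
| Existence of $J$ and the threshold $\sigma_*$ | A matrix square root ansatz, two transcendental equations, explicit sign checks | Lemma 1 and the inverse of a $2\times2$ matrix |
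| Necessity in Theorem C(1) | A local martingale for time-changed reflecting Brownian motion | Immediate from Theorem C(3) |
| Uniqueness of $J$ | Identification with a hitting law, using long-time behavior of local times | A corollary of Lemma 3 and Theorem C(3) |

The only results quoted are the textbook facts (S1) and (S2) below. The probabilistic interpretation of $J$ in [PS, Theorem 1.4] is neither used nor reproved.

## 2. Reversing the factors

Define

$$
(f,g)_\rho=\int_0^1fg\rho\,dx,\qquad
[f,g]=f(0)g(0)+\rho(1)f(1)g(1)-2\sigma(f,g)_\rho .
$$

The form $[f,g]$ depends only on the product $fg$, and $[\mathbf 1,\mathbf 1]=2(\sigma_*-\sigma)\int_0^1\rho$.

For $v\in H^1(0,1)$, define $Tv$ by

$$
Tv=\tfrac12v'+\mu v=\frac{(\rho v)'}{2\rho}\ \text{ on }(0,1),\qquad Tv(0)=-\sigma v(0),\quad Tv(1)=\sigma v(1).
$$

Then (1), boundary conditions included, reads $\dot u=T(u')$. Integration by parts gives

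$$
[Tv,g]=\sigma(v,g')_\rho\qquad\text{for } g\in C^1[0,1]. \tag{2}
$$

Taking the factors in the opposite order gives the operator

$$Av=(\tfrac12v'+\mu v)'=\frac{(\rho v')'}{2\rho}+\mu'v .$$

As boundary conditions we require $Tv$ to be continuous at the endpoints:

$$
(\tfrac12v'+\mu v)(0)=-\sigma v(0),\qquad(\tfrac12v'+\mu v)(1)=\sigma v(1). \tag{3}
$$

For every real $\sigma$, this is a regular self-adjoint Sturm–Liouville operator in $L^2(\rho\,dx)$ with Robin conditions. We use two classical facts.

**(S1)** The operator $A$ has eigenvalues $\alpha_1>\alpha_2>\cdots$ and an orthonormal basis of smooth eigenfunctions $\phi_n$. The function $\phi_n$ has exactly $n-1$ zeros in $[0,1]$, all simple and interior. We normalize $\phi_n(0)<0$.

**(S2)** For $v\in H^1$, the function $w(t)=e^{tA}v$ is smooth on $(0,\infty)\times[0,1]$, satisfies $\dot w=Aw$ and (3), and tends to $v$ in $H^1$ as $t\downarrow0$. For $t>0$, $e^{tA}$ is bounded from $L^2$ to $C^1[0,1]$.

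For (S1), see [T, §§5.4–5.5]. Fact (S2) follows from the spectral theorem, because $A$ is bounded above, its form domain is $H^1$, and $\operatorname{dom}(A^j)\subset H^{2j}$.

Put $\psi_n=T\phi_n$. By (3), $\psi_n$ is smooth on $[0,1]$, and

$$\psi_n'=\alpha_n\phi_n .$$

Thus $T(\psi_n')=\alpha_n\psi_n$, so $e^{\alpha_nt}\psi_n$ is a solution. By (2),

$$
[\psi_n,\mathbf 1]=0,\qquad[\psi_m,\psi_n]=\sigma\alpha_n\delta_{mn}. \tag{4}
$$

For any solution $u$, (2) also gives

$$
\frac d{dt}[u,\mathbf 1]=0,\qquad
\frac d{dt}[u,\psi_n]=\sigma\alpha_n(u',\phi_n)_\rho=\alpha_n[u,\psi_n]. \tag{5}
$$

The next lemma is the key step.

**Lemma 1.** *Let $\sigma>0$. Then $\psi_1(0)>0>\psi_1(1)$ and $\alpha_1>0$. Moreover, $\psi_2>0$ on $[0,1]$, and $\alpha_2$ has the sign of $\sigma-\sigma_*$.*

*Proof.* Since $\phi_1<0$, the definition of $T$ gives $\psi_1(0)>0>\psi_1(1)$. As $\psi_1'=\alpha_1\phi_1$, this forces $\alpha_1>0$.

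The function $\phi_2$ passes from negative to positive at its only zero $z$. Hence the three values

$$\psi_2(0)=-\sigma\phi_2(0),\qquad\psi_2(z)=\tfrac12\phi_2'(z),\qquad\psi_2(1)=\sigma\phi_2(1)$$

are positive. Since $\psi_2'=\alpha_2\phi_2$, the function $\psi_2$ is monotone on each side of $z$, so it is positive everywhere. Finally, by (2),

$$
2(\sigma_*-\sigma)\int_0^1\rho=[\mathbf 1,\mathbf 1]=[\psi_2,1/\psi_2]=-\sigma\alpha_2\int_0^1\frac{\phi_2^2}{\psi_2^2}\,\rho\,dx.\qquad\square
$$

In the critical case $\sigma=\sigma_*$, we have $\alpha_2=0$, so $\psi_2$ is a positive constant. In this case put $p(x)=\int_0^x\phi_2$. Then $T(p')=\psi_2$, and therefore, using (2),

$$
p+t\psi_2\ \text{ is a solution},\qquad[p,\psi_1]=0,\qquad[p,\psi_2]=\sigma. \tag{6}
$$

## 3. Proof of Theorem A

We use the usual energy form of the comparison principle. Suppose that $z\in C^{1,2}((0,\delta)\times[0,1])$ satisfies $\dot z\le Lz$, that $z\le0$ at both endpoints, and that $z^+(t)\to0$ in $L^2$ as $t\downarrow0$. Then $z\le0$, because

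$$
\frac d{dt}\int(z^+)^2\rho\le\int z^+(\rho z')'=-\int_{\{z>0\}}(z')^2\rho\le0. \tag{7}
$$

**Lemma 2.** *Suppose that $u\in C^{1,2}((0,\infty)\times[0,1])$ satisfies $\dot u=Lu$, and that $u(t)\to f\in F$ in $L^2$ and at both endpoints as $t\downarrow0$. Then $u(t)\to f$ in $F$, and*

$$\limsup_{t\downarrow0}\ \max_x(\pm u(t,x))\le\sup(\pm f).$$

*Proof.* Fix $\varepsilon>0$ and a compact set $E\subset(0,1)$. Take a continuous cutoff $0\le\chi\le1$ with compact support in $(0,1)$ and $\chi=1$ on $E$. Let $g$ be a polynomial within $\varepsilon$ of the continuous function $\chi f+(1-\chi)\sup f+2\varepsilon$. Then $f<g\le\sup f+3\varepsilon$ on $[0,1]$, and $g\le f+3\varepsilon$ on $E$.

For small $t$, comparison applies to $z=u-g-t\|Lg\|$ and gives $u(t)\le g+t\|Lg\|$. Apply the same argument to $-u$, and let $t\downarrow0$ and then $\varepsilon\downarrow0$. $\square$

Assume first that $\sigma\ne0$.

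**Existence.** If $\sigma\neq\sigma_*$, then $[\mathbf 1,\mathbf 1]\neq0$. If $\sigma=\sigma_*$, then $[p,\mathbf 1]\ne0$ by (6). After subtracting a multiple of the solution $\mathbf 1$ or $p+t\psi_2$, we may therefore assume $[f,\mathbf 1]=0$. Define $v\in H^1$ by

$$\rho(x)v(x)=-\frac{f(0)}\sigma+2\int_0^xf\rho .$$

Then $Tv=f$ on $[0,1)$, and the equality at $1$ is exactly the condition $[f,\mathbf 1]=0$.

Let $w(t)=e^{tA}v$ and $u=Tw$. By (S2), $u$ is smooth up to the boundary for $t>0$, and $u'=Aw=\dot w$. Hence $\dot u=T\dot w=T(u')$, which is (1). Since $w(t)\to v$ in $H^1$, we have $u(t)\to f$ in $L^2$ and at both endpoints. By Lemma 2, $u$ is a solution and converges to $f$ in $F$.

**Uniqueness.** If a solution $u$ tends to $0$ in $F$, then (2) and (5) give $\sigma(u'(t),\phi_n)_\rho=[u(t),\psi_n]=0$ for all $n$ and $t$. Thus $u'=0$ and $\dot u=T(u')=0$, so $u=0$.

**The semigroup.** Uniqueness gives the semigroup law. The construction and (S2) give, for $t>0$,

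$$\|Q_tf\|\le C_t\big(|f(0)|+|f(1)|+\|f\|_{L^1}\big).$$

So $Q_t$ is bounded, and it is continuous on $F$ by dominated convergence.

**Endpoint limits.** Suppose a solution $u$ converges on $(0,1)$ as $t\downarrow0$. Then $(u(t),\psi_n)_\rho$ converges by dominated convergence, and $[u(t),\psi_n]$ converges by (5). Hence

$$\psi_n(0)u(t,0)+\rho(1)\psi_n(1)u(t,1)$$

converges. The product $\psi_n(0)\psi_n(1)=-\sigma^2\phi_n(0)\phi_n(1)$ is negative for $n=1$ and positive for $n=2$. These two linear combinations are therefore independent, so $u(t,0)$ and $u(t,1)$ converge.

**The case $\sigma=0$.** Endpoint values are now constant in time, and uniqueness follows from (7). For existence, subtract a stationary solution $a+b\int_0^x\rho^{-1}$ to arrange $f(0)=f(1)=0$. Then $f=Tv$ with $\rho v=2\int_0^xf\rho$, and the rest is unchanged. $\square$

## 4. Construction of $J$

From now on $\sigma>0$. With constants $c_0,c_1>0$ to be fixed shortly, set

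$$
(h_1,\lambda_1)=(c_1\psi_1,-\alpha_1),\qquad
(h_0,\lambda_0)=\begin{cases}(c_0\psi_2,-\alpha_2),&\sigma\ge\sigma_*,\\(c_0\mathbf 1,\,0),&\sigma<\sigma_*.\end{cases}
$$

By Lemma 1, $h_0>0$ and $\lambda_1<\lambda_0\le0$, with $\lambda_0<0$ exactly when $\sigma>\sigma_*$. Also $T(h_i')=-\lambda_ih_i$, that is,

$$
Lh_i=-\lambda_ih_i,\qquad(-1)^k\sigma h_i'(k)=\lambda_ih_i(k)\quad(k=0,1). \tag{8}
$$

The matrix

$$
W=\begin{pmatrix}h_0(0)&\rho(1)h_0(1)\\h_1(0)&\rho(1)h_1(1)\end{pmatrix}
\quad\text{has sign pattern}\quad\begin{pmatrix}+&+\\+&-\end{pmatrix}.
$$

So $\det W<0$, and $W^{-1}$ has the same sign pattern. Let $V_0,V_1$ be the columns of $W^{-1}$. Scaling $h_i$ scales $V_i$ inversely, so we can fix $c_i$ to give $V_i$ unit $\ell^1$-norm. Define the function $J$ and the matrix $B$ by

$$
J=2\sigma\rho\,(h_0V_0+h_1V_1),\qquad BV_i=\lambda_iV_i .
$$

The identity $W^{-1}W=I$ says that $\rho(k)\sum_ih_i(k)V_i=e_k$. Hence $J(k)=2\sigma e_k$, and the associated map $D$ is

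$$
Df=[f,h_0]V_0+[f,h_1]V_1. \tag{9}
$$

**Equation (R).** We have $\frac12J'-\mu J=\sigma\rho\sum_ih_i'V_i$. By (8), the derivative of this function is $-BJ$, and its value at $k$ is $(-1)^kBe_k$. Thus $B(J)=B$ and (R) holds.

**Nonnegativity.** The function $j=J_k/\rho$ is nonnegative at the endpoints and satisfies

$$Lj+\lambda_1j=2\sigma(\lambda_1-\lambda_0)(V_0)_k\,h_0<0.$$

At a negative interior minimum the left side would be positive. So $J_k\ge0$.

**Condition (M).** By (4) and (9), $D\mathbf 1=[\mathbf 1,h_0]V_0$. The coefficient is zero if $\sigma\ge\sigma_*$, and is $c_0[\mathbf 1,\mathbf 1]>0$ otherwise. So both integrals $\int J_k$ equal $1$ in the first case, and both are less than $1$ in the second.

This proves Theorem B apart from uniqueness. We next prove Theorem C for this $J$, and then deduce uniqueness.

## 5. Proof of Theorem C

**Lemma 3.** *Let $\Phi(r)$ be either $|r|$ or $r^-=\max(-r,0)$. Let $K_0,K_1\ge0$ be continuous, with $\int_0^1K_k\le1$. Suppose that $u=u_f$ satisfies*

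$$\Phi(u(t,k))\le\langle\Phi(u(t)),K_k\rangle\qquad(t>0,\ k=0,1).$$

*Then $\Phi(u)\le\sup\Phi(f)$ everywhere.*

*Proof.* Put $M=\sup\Phi(f)$ and $N(t)=\max_x\Phi(u(t,x))$. If the claim fails, then $N(t_1)-\varepsilon t_1>M$ for some $t_1,\varepsilon>0$. By Lemma 2, $\limsup_{t\downarrow0}N(t)\le M$. So $N(t)-\varepsilon t$ attains its maximum over $(0,t_1]$ at some $\tau$, and $N(\tau)>0$.

The value $N(\tau)$ is attained at an interior point $\xi$. Indeed, if $\Phi(u(\tau))<N(\tau)$ throughout $(0,1)$, the hypothesis gives the same strict inequality at both endpoints, which is impossible.

Near $(\tau,\xi)$ we have $\Phi(u)=y$, where $y$ is $u$ or $-u$. At that point, maximality gives $\dot y\ge\varepsilon$ and $Ly\le0$. This contradicts $\dot y=Ly$. $\square$

By (5) and (9),

$$
Du_f(t)=a_0e^{-\lambda_0t}V_0+a_1e^{-\lambda_1t}V_1. \tag{10}
$$

**Sufficiency in part 1.** Suppose $f\ge0$, $a_1=0$ and $a_0\ge0$. Then (10) gives $u_f(t,k)\ge\langle u_f(t),J_k\rangle$, and hence $u_f(t,k)^-\le\langle u_f(t)^-,J_k\rangle$. Lemma 3 with $\Phi(r)=r^-$ gives $u_f\ge0$.

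**Part 2.** Invariance follows from (10). Positivity was just proved, and contractivity is Lemma 3 with $\Phi(r)=|r|$.

If $\sigma\ge\sigma_*$, then $\mathbf 1\in\ker D$, so the semigroup is conservative. If $\sigma<\sigma_*$, then $\psi_2\in\ker D$ by (4) and (9). Given $f\in\ker D$, choose $C$ with $|f|\le C\psi_2$. Positivity, applied to $C\psi_2\pm f$, gives

$$|u_f(t)|\le Ce^{\alpha_2t}\psi_2 .$$

Since $\alpha_2<0$, every solution starting in $\ker D$ tends uniformly to zero. In particular, the semigroup is not conservative.

**Part 3.** By (4) and Lemma 1, $[h_0,h_1]=0$ and $[h_1,h_1]>0$. Also $[h_0,h_0]>0$ unless $\sigma=\sigma_*$. Define

$$g_i=\frac{h_i}{[h_i,h_i]},\qquad U_i(t)=e^{-\lambda_it}g_i,$$

except that for $i=0$ and $\sigma=\sigma_*$ we take

$$g_0=\frac{\psi_2}{\sigma c_0},\qquad U_0(t)=\frac{p}{\sigma c_0}+tg_0.$$

The functions $g_i$ have the stated signs, and $g_0$ is constant for $\sigma\le\sigma_*$. Each $U_i$ is a solution, and $DU_i(0)=V_i$ by (9) and, in the critical case, (6). Therefore

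$$u_f=a_0U_0+a_1U_1+u_r\qquad\text{for some }r\in\ker D.$$

By the proof of part 2, $u_r$ is bounded, and it tends uniformly to zero if $\sigma<\sigma_*$. Since $\lambda_1<\lambda_0\le0$, with $\lambda_0<0$ when $\sigma>\sigma_*$, all the limits follow.

**Necessity in part 1.** If $u_f\ge0$, then $f\ge0$ and the limits in part 3 are nonnegative. As $g_1$ takes both signs, $a_1=0$. As $g_0>0$, it follows that $a_0\ge0$. $\square$

## 6. Uniqueness in Theorem B

Let $\tilde J$ satisfy (R) and (M). Define $\tilde D$ from $\tilde J$ as $D$ was defined from $J$. For any solution $u$, integration by parts, (R) and (1) give

$$
\begin{aligned}
\langle\dot u,\tilde J\rangle
&=\big\langle u,(\tfrac12\tilde J'-\mu\tilde J)'\big\rangle+\Big(\tfrac12u'\tilde J-u\,(\tfrac12\tilde J'-\mu\tilde J)\Big)\Big|_0^1\\
&=\dot u(t,0)e_0+\dot u(t,1)e_1+B(\tilde J)\tilde Du .
\end{aligned}
$$

That is,

$$
\frac d{dt}\tilde Du=-B(\tilde J)\tilde Du. \tag{11}
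$$

Suppose $\tilde Df=0$. Then $\tilde Du_f(t)=0$ for all $t$. Lemma 3, with $\Phi(r)=|r|$ and $K_k=|\tilde J_k|$, shows that $u_f$ is bounded.

Write $Df=a_0V_0+a_1V_1$. Theorem C(3) forces $a_1=0$, and also $a_0=0$ if $\sigma\ge\sigma_*$. If $\sigma<\sigma_*$, then $u_f(t)$ tends uniformly to the constant $a_0g_0$, which therefore lies in $\ker\tilde D$. But $\tilde D\mathbf 1\ne0$ by (M), so again $a_0=0$. Thus $\ker\tilde D\subset\ker D$.

Every $\varphi\in C_b(0,1)$ extends to an element $f$ of $\ker\tilde D$, by setting $f(k)=\langle\varphi,\tilde J_k\rangle$. For this extension, $0=Df=\langle\varphi,\tilde J-J\rangle$. Since $\varphi$ is arbitrary, $\tilde J=J$. This completes the proofs of Theorems A, B and C. $\square$

**Remark (explicit formulas).** The proof needs no closed forms, but for constant $\mu$ they are easy to recover. Let $\omega>|\mu|$ and $\alpha=(\omega^2-\mu^2)/2$. Up to a factor, the solution of $Av=\alpha v$ satisfying (3) at $0$ is

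$$e^{-\mu x}\big(\omega\cosh\omega x-(2\sigma+\mu)\sinh\omega x\big).$$

It satisfies (3) at $1$ exactly when

$$\omega^2+4\sigma^2-\mu^2=4\sigma\omega\coth\omega .$$

Let $\omega_1$ be the largest root and, if $\sigma>\mu\coth\mu$, let $\omega_0$ be the second largest. For these indices $\lambda_i=(\mu^2-\omega_i^2)/2$, and by (8), $h_i$ and $g_i$ are positive multiples of

$$e^{-\mu x}\Big(\cosh\omega_ix+\frac{\mu+\lambda_i/\sigma}{\omega_i}\sinh\omega_ix\Big).$$

If $\sigma\le\mu\coth\mu$, then $h_0$ and $g_0$ are positive constants.

## References

[A] S. L. Andrews, *Wiener–Hopf factorization via indefinite inner products*, thesis, Swansea University, 2003.

[BBR] C. Bandle, J. von Below and W. Reichel, Parabolic problems with dynamical boundary conditions: eigenvalue expansions and blow up, *Rend. Lincei Mat. Appl.* 17 (2006), 35–67.

[BBW] P. A. Binding, P. J. Browne and B. A. Watson, Darboux transformations and the factorization of generalized Sturm–Liouville problems, *Proc. Roy. Soc. Edinburgh Sect. A* 140 (2010).

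[P] G. Peskir, A probabilistic solution to the Stroock–Williams equation, *Ann. Probab.* 42 (2014), 2197–2206.

[PS] H. Pang and D. W. Stroock, A peculiar two point boundary value problem, *Ann. Probab.* 35 (2007), 1623–1641. arXiv:0710.2396.

[SW] D. W. Stroock and D. Williams, A simple PDE and Wiener–Hopf Riccati equations, *Comm. Pure Appl. Math.* 58 (2005), 1116–1148.

[T] G. Teschl, *Ordinary Differential Equations and Dynamical Systems*, Graduate Studies in Mathematics 140, American Mathematical Society, 2012.

[WA] D. Williams and S. Andrews, Indefinite inner products: a simple illustrative example, *Math. Proc. Cambridge Philos. Soc.* 141 (2006).
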